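\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spn}{span}

\title{Finitary Periodic Decompositions and Nivat's Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In dimensions above two, low pattern complexity does not force a configuration
to be periodic. Kari and Szabados showed that it forces a decomposition into
periodic summands, whose values may be unbounded. We prove that if a single box
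$D\subseteq\Z^d$ has at most $\varepsilon_d|D|$ patterns, then the summands can
be taken over finite alphabets. Smaller complexity gives each summand more
periods, with optimal exponents. In dimension three we describe these
configurations geometrically: each is a fully periodic configuration modified
along pairwise disjoint straight lines. This description fails in dimension four.
The algebraic tool is an integration theorem for sums of periodic configurations.
We also prove the conjecture of Kari and Szabados that annihilator ideals are
radical in every dimension.
\end{abstract}

\section{Introduction}

Colour the cells of $\Z^d$ with finitely many integers, and call the result $c$.
For a finite set $D\subseteq\Z^d$, let $P_c(D)$ be the number of different
patterns that $c$ shows in the translates of $D$. We call $c$ \emph{periodic} if
some non-zero translation preserves it. In dimension one, if $P_c(D)\le|D|$ for
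an interval $D$, then $c$ is periodic~\cite{MH}. This paper is about what takes
the place of periodicity when $d\ge3$.

\subsection*{Nivat's conjecture}

Nivat~\cite{Ni} conjectured that for $d=2$ the bound $P_c(D)\le|D|$ for one
rectangle $D$ implies periodicity. Periodicity was derived from the bound
$|D|/144$ in~\cite{EKM}, from $|D|/16$ in~\cite{QZ} and from $|D|/2$
in~\cite{CK}. Kari and Szabados~\cite{KS} derived it from the bound $|D|$ for
infinitely many rectangles. See~\cite{KM,CG} for later work.

For $d\ge3$ no constant factor is small enough, as Sander and Tijdeman
observed~\cite{ST}.

\begin{example}\label{ex:lines}
Choose axis-parallel lines in $\Z^3$, any two at distance at least $n$ in the
maximum norm. Colour them $1$ and everything else $0$. A cube of side $n$ meets
at most one line, so there are at most $3n^2+1$ patterns in it. Two non-parallel
lines already give a configuration with no period.\qed
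\end{example}

Lagarias and Pleasants~\cite{LP} conjectured, for Delone sets, that fewer than
$\varepsilon n^{d-j+1}$ patterns at all large scales $n$ force $j$ independent
periods, and they proved the case $j=d$. Cassaigne disproved the case $j=1$ for
every $d\ge3$ (see~\cite[Section~6.2]{HK2}). Durand and Rigo~\cite{DR} extended
the Morse--Hedlund theorem in another direction, with Presburger definability in
place of periodicity and with hypotheses on all sections of the configuration.

\subsection*{Periodic decompositions}

The general structure theorem is due to Kari and Szabados~\cite{KS}. If
$P_c(D)\le|D|$, then a non-zero polynomial annihilates $c$, and therefore $c$ is
a finite sum of periodic integer-valued functions. These functions need not be
\emph{finitary}: they may take infinitely many values. An annihilator alone
cannot give more.

\begin{example}[{\cite[Example 4]{KS}}]\label{ex:floor}
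For irrational $\alpha$, the binary configuration
$\lfloor(x+y)\alpha\rfloor-\lfloor x\alpha\rfloor-\lfloor y\alpha\rfloor$ has an
annihilator, but it is not a finite sum of finitary periodic
configurations.\qed
\end{example}

Herva and Kari gave conditions for the summands to have several
periods~\cite{HK1} and extended the theorem to Delone sets~\cite{HK2}, again
without bounding the values. They obtained finitary summands for sparse
configurations, whose number of non-zero cells grows at most
linearly~\cite{HK1}.

This leaves two questions. Is a configuration of low complexity a sum of periodic
configurations over finite alphabets? And is Example~\ref{ex:lines} the only way
in which Nivat's statement can fail in space?

\subsection*{Our contributions}

We answer both questions for boxes, at the cost of a constant factor in the
hypothesis. Let $M=4(d+1)^2$, and let $D$ be a box with sides
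$n_1\le\dots\le n_d$. Our main result (Theorem~\ref{thm:main}) says that if
\[
  P_c(D)\le \frac{n_1}{M}\cdots\frac{n_{d-j+1}}{M},
\]
then $c$ is a finite sum of finitary integral configurations, each with $j$
independent periods. For $j=1$ the hypothesis is $P_c(D)\le M^{-d}|D|$. So the
lattice form of the conjecture of Lagarias and Pleasants holds for all $d$ and
$j$ once finite sums are allowed, and one scale suffices. The bound is optimal
apart from the value of $M$ (Example~\ref{ex:sharp}).

For $d=3$ we prove more (Theorem~\ref{thm:three}). If $P_c(D)\le2^{-18}|D|$, then
$c$ agrees with a fully periodic configuration outside a family of pairwise
disjoint straight lines, and it is periodic along each of these lines. Disjoint
lines in a plane are parallel, so this conclusion is a direct extension of
Nivat's. It fails for $d=4$ (Example~\ref{ex:four}). As a consequence, a
$\Z^3$-subshift of finite type with no periodic configuration has at least cubic
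complexity (Corollary~\ref{cor:sft}).

The algebraic step is an integration theorem (Theorem~\ref{thm:int}). In its
simplest case it says that if the differences of $c$ in three independent
directions have finitary periodic decompositions, then so does $c$.
Example~\ref{ex:floor} shows that two directions are not enough. We also show
that the annihilator ideal is always radical (Theorem~\ref{thm:rad}), which was
proved for $d=2$ and conjectured for all $d$ in~\cite{KS}.

We do not reach the threshold $P_c(D)\le|D|$, and we add nothing to the planar
conjecture. Several ingredients come from earlier work. Finding local periods by
counting and then propagating them is the approach of~\cite{EKM,QZ}. Bounded real
decompositions by averaging go back to Laczkovich and R\'ev\'esz~\cite{LR}. The
obstruction to making such decompositions integral, and tuples of periodic
functions with sum zero, are studied in~\cite{KKKR,Ha,Au}. Reduction of the
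summands modulo one is also used in the theory of planar tilings~\cite{Bh,GT}.

\section{Basic Concepts and Notation}

A \emph{configuration} is a function $c\colon\Z^d\to\C$. As in~\cite{KS}, we
identify it with the power series $\sum_x c(x)X^x$, on which Laurent polynomials
act by multiplication. It is \emph{integral} if its values are integers and
\emph{finitary} if there are finitely many of them. An integral configuration is
finitary exactly when it is bounded.

We shall pass to quotients of $\Z^d$, so in this section and the next we allow
any finitely generated abelian group $G$ as the domain. Elements of $G$ are
\emph{independent} if they satisfy no non-trivial integer relation, and
$\gen{A}$ is the subgroup generated by $A$. Put
\[
  \Delta_vc(x)=c(x+v)-c(x).
\]
If $\Delta_vc=0$, then $v$ is a \emph{period} of $c$. If all elements of a set
$U$ are periods, then $c$ is \emph{$U$-periodic}. A configuration on $\Z^d$ with
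$d$ independent periods is a \emph{crystal}. We use three additive groups of
configurations, each closed under translations:
\begin{itemize}
\item $\cB^U$, the bounded real $U$-periodic configurations;
\item $\cS_j$, the finite sums of bounded real configurations, each with $j$
independent periods;
\item $\cP_j$, the finite sums of finitary integral configurations, each with $j$
independent periods.
\end{itemize}
In particular $\cP_0$ consists of all finitary integral configurations.

Every subgroup $U\le G$ has an invariant mean $\mathfrak m$. For bounded $f$ put
\[
  E_Uf(x)=\mathfrak m\big(u\mapsto f(x+u)\big).
\]
The operator $E_U$ projects the bounded real configurations onto $\cB^U$. It
commutes with translations, so it preserves every period of its argument.

\begin{lemma}\label{lem:real}
Let $\Lambda,U_1,\dots,U_m$ be subgroups of $G$.
\begin{enumerate}
\item[(a)] If $f$ is bounded and real, and $\Delta_vf\in\sum_i\cB^{U_i}$ for all
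$v\in\Lambda$, then $f\in\cB^\Lambda+\sum_i\cB^{U_i}$.
\item[(b)] If $f_i\in\cB^{U_i}$ and $\sum_i f_i=0$, then there are
$g_{ik}\in\cB^{U_i+U_k}$, for $i<k$, such that
$f_i=\sum_{k>i}g_{ik}-\sum_{k<i}g_{ki}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Q=(1-E_{U_m})\cdots(1-E_{U_1})$. Every factor preserves $\cB^{U_i}$ and
the $i$th factor kills it. Hence $\Delta_vQf=Q\Delta_vf=0$ for $v\in\Lambda$.
Moreover
\[
 f-Qf=\sum_i E_{U_i}(1-E_{U_{i-1}})\cdots(1-E_{U_1})f\in\sum_i\cB^{U_i}.
\]

(b) Put $g_{1k}=-E_{U_1}f_k$ for $k>1$. Then
$f_1=E_{U_1}f_1=\sum_{k>1}g_{1k}$. The configurations
$f_k+g_{1k}\in\cB^{U_k}$, $k>1$, have sum zero, and we use induction on $m$.\qed
\end{proof}

\section{Differences and the Integration Theorem}

For a finitary integral configuration $c$, let
\[
  \Lambda_j(c)=\{\,v\in G\mid\Delta_vc\in\cP_j\,\}.
\]
This is a subgroup, because $\Delta_{v+w}c$ is the sum of $\Delta_vc$ and a
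translate of $\Delta_wc$, and $\Delta_{-v}c$ is a translate of $-\Delta_vc$.

\begin{theorem}[Integration theorem]\label{thm:int}
Let $j\ge0$, and let $c$ be a finitary integral configuration on a finitely
generated abelian group $G$.
\begin{enumerate}
\item[(a)] If $\Lambda_j(c)$ has rank at least $j+2$, then $c\in\cP_j$.
\item[(b)] If $c\in\cS_{j+1}$, then $c\in\cP_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both statements are trivial for $j=0$. Let $j\ge1$, and assume (b) for $j-1$ and
all groups.

\smallskip\noindent
\emph{Proof of (a).} Write $\Lambda=\Lambda_j(c)$. For each of finitely many
generators $v$ of $\Lambda$, choose a decomposition of $\Delta_vc$ as in the
definition of $\cP_j$. Let $\Sigma\subseteq G$ be a finite set that contains $j$
independent periods of each summand. Below, $A$ and $A'$ range over all
independent $j$-element subsets of $\Sigma$. For every $v\in\Lambda$, the
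configuration $\Delta_vc$ is an integer combination of translates of the
differences along the generators. So it has the form
\begin{equation}\label{eq:dA}
  \Delta_vc=\sum_A d_A,\qquad
  \text{$d_A$ finitary, integral and $A$-periodic.}
\end{equation}
By Lemma~\ref{lem:real}(a),
\[
  c=f_0+\sum_Af_A,\qquad f_0\in\cB^\Lambda,\quad f_A\in\cB^{\gen A}.
\]

The space $\Lambda\otimes\Q$ has dimension at least $j+2$, so finitely many
subspaces of dimension at most $j+1$ cannot cover it. We can therefore fix
$v\in\Lambda$ such that no non-zero multiple of $v$ lies in a subgroup generated
by at most $j+1$ elements of $\Sigma$. Take the $d_A$ in \eqref{eq:dA} for this
$v$. The configurations
\[
  e_A=\Delta_vf_A-d_A\in\cB^{\gen A}
\]
have sum zero.

A \emph{transfer} of $g$ between $A$ and $A'$ is the tuple with entry $g$ at $A$,
entry $-g$ at $A'$ and zeros elsewhere, where $g\in\cB^{\gen{A\cup A'}}$. By
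Lemma~\ref{lem:real}(b), the tuple $(e_A)$ is a finite sum of transfers. By the
Steinitz exchange lemma, we can pass from $A$ to $A'$ through independent
$j$-element subsets of $A\cup A'$, changing one element at a time. A transfer of
$g$ is the sum of the transfers of $g$ along this chain. So we may assume that
$|A\cup A'|=j+1$ in every transfer.

For such a transfer, $v$ has infinite order in $G/\gen{A\cup A'}$. Summing $g$
along the cosets of $\gen v$ in this quotient and taking fractional parts gives
\[
  h\in\cB^{\gen{A\cup A'}}\qquad\text{with}\qquad\Delta_vh\equiv g\pmod1.
\]
Subtract all the corresponding transfers of $h$ from the tuple $(f_A)$. This
changes neither $\sum_Af_A$ nor the conditions $f_A\in\cB^{\gen A}$. Afterwards
\[
  \Delta_vf_A\equiv d_A\equiv0\pmod1\qquad\text{for all }A,
\]
so the fractional part $\{f_A\}$ has the period $v$, as well as the periods in
$A$.

The integer parts $\lfloor f_A\rfloor$ belong to $\cP_j$. What is left is the
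finitary integral configuration
\[
  c'=c-\sum_A\lfloor f_A\rfloor=f_0+\sum_A\{f_A\}.
\]
Every summand on the right descends to $G/\gen v$ and has $j$ independent periods
there. By the induction hypothesis, $c'$ belongs to $\cP_{j-1}$ on $G/\gen v$.
Lifting back to $G$ adds the period $v$ to each summand. Hence $c'\in\cP_j$, and
$c\in\cP_j$.

\smallskip\noindent
\emph{Proof of (b).} Write $c=f_1+\dots+f_m$ with $f_i\in\cB^{U_i}$, where each
$U_i$ has rank at least $j+1$. We use induction on $m$, the case $m=0$ being
trivial. For $v\in U_i$, the finitary integral configuration $\Delta_vc$ is a sum
of $m-1$ such terms. Hence $\Lambda_j(c)$ contains $U=\sum_iU_i$. If $U$ has rank
at least $j+2$, apply (a). Otherwise every $U_i$ has finite index in $U$. Then
$\bigcap_iU_i$ has rank $j+1$ and consists of periods of $c$.\qed
\end{proof}

Neither part can be improved for $j=1$. The configuration of
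Example~\ref{ex:floor} is not in $\cP_1$. All its differences are in $\cP_1$, and
it equals $\{x\alpha\}+\{y\alpha\}-\{(x+y)\alpha\}\in\cS_1$.

\section{The Annihilator Ideal in Every Dimension}

This section is not needed for the later ones. Let $c$ be a finitary integral
configuration on $\Z^d$, and let
\[
  \Ann(c)=\{\,f\in\C[X^{\pm1}]\mid fc=0\,\}.
\]
In~\cite{KS} the ideal is intersected with $\C[X]$, which preserves the property
of being radical. The equation $fc=0$ is a linear system with integer
coefficients, so $\Ann(c)$ is generated by finitely many integer polynomials. We
use the dilation lemma~\cite[Lemma~2]{KS}: for each integer polynomial
$f\in\Ann(c)$ there is $r\ge1$ such that $f(X^n)\in\Ann(c)$ for all $n\ge1$
coprime to $r$.

\begin{theorem}\label{thm:rad}
The ideal $\Ann(c)$ is radical. If its zero set in $(\C^*)^d$ has codimension at
least $j+1$, then $c\in\cP_j$. In particular, if $c$ has two coprime
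annihilators, then it is a finite sum of finitary periodic configurations.
\end{theorem}
\begin{proof}
Fix integer generators of $\Ann(c)$ and one $r$ that works for all of them. Let
$Z$ be a zero of the ideal. We begin as in~\cite[Lemma~3]{KS}. Group the terms
$a_vX^v$ of each generator $f$ by the value of $Z^{rv}$. Since $f(Z^{1+ir})=0$
for all $i\ge0$, the Vandermonde determinant shows that the sum of each group
vanishes at $Z$.

Let $U$ consist of the integer vectors in the rational span of the differences
$v-v'$, where $v$ and $v'$ are exponents in the same group of the same generator.
Put $\chi(u)=Z^u$ for $u\in U$. There are finitely many possible groupings, and
$\chi(v-v')^r=1$. So $\chi$ has finite order, and only finitely many pairs
$(U,\chi)$ arise as $Z$ varies. The sum of each group vanishes on the whole set
\[
  V(U,\chi)=\{\,Y\in(\C^*)^d\mid Y^u=\chi(u)\text{ for all }u\in U\,\}.
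\]
Thus the zero set of $\Ann(c)$ is a union of finitely many sets
$V(U_i,\chi_i)$, $1\le i\le m$. Each $U_i$ is a direct summand of $\Z^d$. After a
change of basis we see that $V(U_i,\chi_i)$ has codimension equal to the rank of
$U_i$, and that its vanishing ideal $J_i$ is generated by the binomials
$X^u-\chi_i(u)$, $u\in U_i$.

By the Nullstellensatz, a power of $J_1\cdots J_m$ annihilates $c$. If a power of
$X^u-\chi_i(u)$ annihilates a bounded configuration $g$, then each sequence
$n\mapsto\chi_i(u)^{-n}(X^{nu}g)(x)$ is a bounded polynomial, hence constant. So
the binomial itself annihilates $g$. Applying this to one ideal $J_i$ at a time
gives $J_1\cdots J_m\,c=0$.

For an invariant mean $\mathfrak m$ on $U_1$, put
\[
  Eg(x)=\mathfrak m\big(u\mapsto\chi_1(u)^{-1}(X^ug)(x)\big).
\]
This operator commutes with translations and projects onto the bounded
configurations annihilated by $J_1$. For $p\in J_2\cdots J_m$ we have
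$E(pc)=pc$, and so $p(c-Ec)=0$. Repeating the step, we get
\[
  c=c_1+\dots+c_m,\qquad c_i\text{ bounded},\quad J_ic_i=0.
\]

If a power of $f$ annihilates $c$, then $f$ lies in every $J_i$, and so $fc=0$.
Finally, $c_i$ is periodic under $\ker\chi_i$, which has finite index in $U_i$.
If all the $U_i$ have rank at least $j+1$, then taking real parts gives
$c\in\cS_{j+1}$, and Theorem~\ref{thm:int}(b) applies.\qed
\end{proof}

\section{Low Complexity in Every Dimension}\label{sec:low}

Fix $1\le j\le d$, and put
\[
  K=2d(d+2),\qquad M=4(d+1)^2=2K+4.
\]
Throughout this section $c$ is a finitary integral configuration on $\Z^d$, and
$D=\prod_i\{0,\dots,n_i-1\}$ is a box with $n_1\le\dots\le n_d$ such that
\begin{equation}\label{eq:low}
  P_c(D)\le s_1\cdots s_{d-j+1},\qquad\text{where }s_i=n_i/M.
\end{equation}
We shall find $j$ independent periods in every ball of radius $K$. We then cut $c$
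into pieces according to the number of local periods, and show that taking a
difference lowers this number.

\subsection*{Short Periods}

All distances refer to the norm $\norm x=\max_i|x_i|/s_i$. For $z\in\R^d$, let
$B(z,r)$ be the set of lattice points at distance at most $r$ from $z$. Let $S$
be the finite set of non-zero lattice vectors of norm at most $1$. We call them
\emph{short}. For $\Omega\subseteq\R^d$ put
\[
  \Per(\Omega)=\{\,v\in S\mid c(x+v)=c(x)
  \text{ for all }x\in\Omega\cap\Z^d\,\}.
\]
Write $\Per(z,r)=\Per(B(z,r))$, and let $U(z,r)$ be the real span of this set. A
larger ball has fewer periods:
\begin{equation}\label{eq:mono}
  U(z,r)\subseteq U(z',r')\qquad\text{if }r\ge r'+\norm{z-z'}.
\end{equation}
Since $S$ is finite, we can fix an integer $N\ge1$ such that
\begin{equation}\label{eq:N}
  N(\Z^d\cap\spn T)\subseteq\gen T\qquad\text{for all }T\subseteq S.
\end{equation}

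\begin{lemma}\label{lem:pigeon}
For every $z\in\R^d$ we have $\dim U(z,K)\ge j$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a set $I$ of $d-j+1$ coordinates whose coordinate
subspace meets $U(z,K)$ only in $0$. Consider the lattice vectors $u$ with
$0\le u_i\le s_i$ for $i\in I$ and $u_i=0$ for $i\notin I$. There are more than
$\prod_{i\in I}s_i\ge P_c(D)$ of them.

Put $a_i=\lceil z_i-Ks_i\rceil$. Each box $a-u+D$ contains $B(z,K)$, because
$u_i+\lfloor2Ks_i\rfloor$ is an integer smaller than $n_i$. Two of these boxes,
given by $u\ne u'$, show the same pattern. Then $u-u'\in\Per(z,K)$, contrary to
the choice of $I$.\qed
\end{proof}

\begin{lemma}\label{lem:path}
Let $T\subseteq S$ be independent, $x\in\Z^d$ and $y\in x+\spn T$. There is a
path with steps in $\pm T$ that starts at $x$, stays within distance $d$ of the
segment $[x,y]$, and ends at a point $x'$ with $\norm{x'-y}\le d$. If
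$y\in x+\gen T$, we can take $x'=y$.
\end{lemma}
\begin{proof}
Write $y-x=\sum_{w\in T}a_ww$. Follow the points
$x+\sum_w\lfloor ta_w\rfloor w$ as $t$ goes from $0$ to $1$, making simultaneous
jumps one after another. Each coefficient stays within $1$ of $ta_w$.\qed
\end{proof}

The set $\Per(z,r)$ can change when $z$ moves, even in a direction of
periodicity. To prevent this we stretch the ball in those directions. For a
subspace $U$, define the \emph{profile}
\[
  \pi_{U,r}(z)=\Per\big(\{\,z+b+u\mid b\in\R^d,\ \norm b\le r,\ u\in U,\
  \norm u\le d\,\}\big).
\]
It satisfies
\begin{equation}\label{eq:sandwich}
  \Per(z,r+d)\subseteq\pi_{U,r}(z)\subseteq\Per(z,r).
\end{equation}

\begin{lemma}\label{lem:persist}
Suppose that $U=U(z,R)$ for some $R\ge r+2d+2$. Then
$\pi_{U,r}(z+v)=\pi_{U,r}(z)$ for all $v\in U$ with $\norm v\le1$.
\end{lemma}
\begin{proof}
Let $\{z_1,z_2\}=\{z,z+v\}$, and let $w\in S\setminus\pi_{U,r}(z_1)$. Then
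$c(x+w)\ne c(x)$ for some lattice point $x=z_1+b+u$, with $b$ and $u$ as in the
definition of the profile. Put $y=z_2+b\in x+U$. Both $x$ and $y$ are within
distance $r+d+1$ of $z$.

Apply Lemma~\ref{lem:path} with a basis $T\subseteq\Per(z,R)$ of $U$. The unit
balls around the points of the path lie in $B(z,R)$, so they all show the same
pattern. Hence $c(x'+w)\ne c(x')$. As $x'-y\in U$ and $\norm{x'-y}\le d$, we get
$w\notin\pi_{U,r}(z_2)$.\qed
\end{proof}

\subsection*{Local Configurations}

An integral configuration $g$ is \emph{$r$-local} if $g(z)$ depends only on the
pattern $\big(c(z+x)\big)_{x\in B(0,r)}$. Such a configuration is finitary. Note
that for $z\in\Z^d$ the space $U(z,r)$ depends only on the pattern of radius
$r+1$ at $z$.

For $0\le k\le d$ let $r_k=(d-k)(2d+4)$, so that $r_d=0$ and $r_0=K$. Let $\cC_k$
be the set of $(r_k+1)$-local configurations $g$ such that
\[
  g(z)\ne0\quad\Longrightarrow\quad\dim U(z,r_k)\le k.
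\]
Then $c\in\cC_d$, and Lemma~\ref{lem:pigeon} gives $\cC_{j-1}=\{0\}$.

\begin{lemma}\label{lem:step}
Let $1\le k\le d$ and $g\in\cC_k$. Then $g=g_0+\sum_Tg_T$, where $T$ ranges over
the subsets of $S$ whose span has dimension $k$. The summands are finitary and
integral, have disjoint supports, and satisfy the following.
\begin{enumerate}
\item[(a)] $g_0\in\cC_{k-1}$.
\item[(b)] If $g_T(z)\ne0$, then $U(z,r_k)=\spn T$.
\item[(c)] For $v\in T$ we have $\Delta_vg_T\in\cC_{k-1}$. Moreover, if
$\Delta_vg_T(z)\ne0$, then $U(z,r_{k-1})$ is a proper subspace of $\spn T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=r_k$ and $R=r_{k-1}=r+2d+4$. For $U=\spn T$, define
\[
  g_T(z)=\begin{cases}
    g(z)&\text{if }U(z,r)=U\text{ and }\pi_{U,r+1}(z)=T,\\
    0&\text{otherwise,}
  \end{cases}
\]
and let $g_0=g-\sum_Tg_T$. The supports are disjoint and (b) holds. All these
configurations are $(r+d+2)$-local, so their differences along short vectors are
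$(R+1)$-local.

Suppose that $g_0(z)\ne0$, and put $U=U(z,r)$. Either $\dim U<k$, or $\dim U=k$
and $\pi_{U,r+1}(z)$ spans a proper subspace of $U$. In both cases
$\dim U(z,R)<k$, by \eqref{eq:mono} and \eqref{eq:sandwich}. This proves (a).

Now let $v\in T$ and $U=\spn T$, and suppose that $\Delta_vg_T(z)\ne0$. Then
$g_T$ is non-zero at $z$ or at $z+v$, so $U(z,R)\subseteq U$ by \eqref{eq:mono}.
Assume that $U(z,R)=U$. By Lemma~\ref{lem:persist}, the profile $\pi_{U,r+1}$ is
the same at $z$ and at $z+v$, so it equals $T$ at both points. In particular
$v\in\Per(z,r+1)$, and the patterns of radius $r+1$ at $z$ and at $z+v$ agree.
These patterns determine $g$ and $U(\cdot,r)$. Therefore $g_T(z+v)=g_T(z)$, a
contradiction. This proves (c).\qed
\end{proof}

\subsection*{The Main Result}

\begin{theorem}\label{thm:main}
Let $c$ be a finitary integral configuration on $\Z^d$, let $1\le j\le d$, and
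let $M=4(d+1)^2$. Suppose that some box $D$ with sides $n_1\le\dots\le n_d$
satisfies
\[
  P_c(D)\le\frac{n_1\cdots n_{d-j+1}}{M^{d-j+1}}.
\]
Then $c$ is a finite sum of finitary integral configurations, each with $j$
independent periods.
\end{theorem}
\begin{proof}
We show that $\cC_k\subseteq\cP_j$ for $k=j,\dots,d$, by induction on $k$. Let
$g\in\cC_k$, and decompose it by Lemma~\ref{lem:step}. The term $g_0$ is zero if
$k=j$, and lies in $\cP_j$ by induction if $k>j$. It remains to treat one term
$g_T$. Put $U=\spn T$.

\smallskip\noindent
{\bf The case $k=j$.} Since $\cC_{j-1}=\{0\}$, the configuration $g_T$ is
$T$-periodic, and we are done. We record a consequence of this and of
Lemma~\ref{lem:step}(b).
\begin{itemize}
\item[$(*)$] Let $h\in\cC_j$ and $h(z)\ne0$. Then $W=U(z,r_j)$ has dimension $j$.
There is a set $T'\subseteq S$ spanning $W$ such that $h(z+\lambda)=h(z)$ and
$U(z+\lambda,r_j)=W$ for all $\lambda\in\gen{T'}$.
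\end{itemize}

\noindent
{\bf The case $k=j+1$.} For $v\in T$ put $h_v=\Delta_vg_T\in\cC_j$. Fix a coset
$F$ of $\Z^d\cap U$. If $z\in F$ and $h_v(z)\ne0$ for some $v\in T$, then
$U(z,r_j)$ is a hyperplane of $U$, by Lemma~\ref{lem:step}(c) and $(*)$. We claim
that this hyperplane depends only on $F$.

Suppose that two such points $z_1,z_2\in F$ give hyperplanes $W_1\ne W_2$. Then
$W_1+W_2=U$, so $z_1+W_1$ and $z_2+W_2$ have a common point $y$. By $(*)$ and
Lemma~\ref{lem:path}, there are lattice points $x_1,x_2$ within distance $d$ of
$y$ with $U(x_i,r_j)=W_i$. Since $r_j+d\le K$, we get
$U(y,K)\subseteq W_1\cap W_2$. This space has dimension $j-1$, which contradicts
Lemma~\ref{lem:pigeon} and proves the claim.

Call the hyperplane $W_F$. If all $h_v$ vanish on $F$, let $W_F$ be any
hyperplane of $U$ spanned by elements of $T$. Let $w\in N(\Z^d\cap W_F)$. By
$(*)$ and \eqref{eq:N}, each $h_v$ is $w$-periodic on $F$. Equivalently,
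$\Delta_wg_T$ is $T$-periodic on $F$. Since $w\in\gen T$, it follows that
$\Delta_w\Delta_wg_T=0$ on $F$. A bounded arithmetic sequence is constant, so
$\Delta_wg_T=0$ on $F$.

Only finitely many subspaces $W_F$ occur. For each of them, restrict $g_T$ to the
union of the cosets on which it occurs, and extend by zero. This writes $g_T$ as
a finite sum of finitary integral configurations with $j$ independent periods.

\smallskip\noindent
{\bf The case $k\ge j+2$.} For every $v\in T$ we have
$\Delta_vg_T\in\cC_{k-1}\subseteq\cP_j$. So $\Lambda_j(g_T)$ has rank at least
$k$, and Theorem~\ref{thm:int}(a) gives $g_T\in\cP_j$.\qed
\end{proof}

\begin{example}\label{ex:sharp}
Let $c$ be the indicator function of the subgroup $L$ generated by the last $j-1$
basis vectors. Then $P_c(D)=n_1\cdots n_{d-j+1}+1$ for every box. If $c$ were in
$\cP_j$, we could choose a period $v_i\notin L$ of each summand, and
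$\prod_i(X^{v_i}-1)$ would annihilate $c$. On $\Z^d/L$ this product is a non-zero
Laurent polynomial and $c$ is the series $1$, which is a contradiction. So
Theorem~\ref{thm:main} is false for every constant $M<1$.\qed
\end{example}

\section{Nivat's Problem in Dimension Three}

\begin{theorem}\label{thm:three}
Let $c$ be a finitary integral configuration on $\Z^3$, and suppose that
$P_c(D)\le2^{-18}|D|$ for some box $D$. Then there are a crystal $\kappa$ and a
family of pairwise disjoint straight lines in $\R^3$, with finitely many rational
directions, such that
\begin{enumerate}
\item[(a)] $c$ is periodic along each line, with a period that depends only on
the direction;
\item[(b)] $c=\kappa$ at every lattice point that is on none of the lines.
\end{enumerate}
In particular, $c-\kappa$ is a finite sum of finitary periodic configurations
with pairwise disjoint supports.
\end{theorem}

The hypothesis is \eqref{eq:low} with $d=3$, $j=1$, $K=30$ and $M=64$. We keep
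the notation of Section~\ref{sec:low}. The \emph{direction} of a line or plane is
the linear subspace parallel to it. A line with rational direction $W$ is
\emph{regular} if $c$ is $N(\Z^3\cap W)$-periodic on its lattice points.

\subsection*{Grains and Defects}

Call $z\in\R^3$ a \emph{grain point} if $\dim U(z,10)=3$.

\begin{lemma}\label{lem:grain}
For each grain point $z$ there is an $N\Z^3$-periodic crystal $\kappa_z$ that
agrees with $c$ on $B(z,7)$, and all of whose patterns of radius $1$ occur in
$c$. The map $z\mapsto\kappa_z$ is constant on every connected set of grain
points.
\end{lemma}
\begin{proof}
Let $\Lambda$ be generated by three independent elements of $\Per(z,10)$. By
Lemma~\ref{lem:path}, points of $B(z,7)$ that are congruent modulo $\Lambda$ have
the same colour, and every coset of $\Lambda$ meets $B(z,3)$. Let $\kappa_z$ be
the resulting $\Lambda$-periodic configuration. It has the stated properties.

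Let $z'$ be a grain point with $\norm{z-z'}\le1$, and let $\Lambda'$ be its
lattice. Then $\kappa_z=\kappa_{z'}$ on $B(z,6)$. For each of the three short
generators $w$ of $\Lambda'$, we get $\Delta_w\kappa_z=0$ on $B(z,3)$, and hence
everywhere. So both crystals are $\Lambda'$-periodic. They agree on $B(z,3)$,
which meets every coset of $\Lambda'$, so they are equal.\qed
\end{proof}

In particular, a line with rational direction that consists of grain points is
regular.

\begin{lemma}\label{lem:defect}
There are a family of \emph{defect lines} and a family of \emph{free planes},
with directions spanned by short vectors, such that the following hold.
\begin{enumerate}
\item[(a)] Every point that is not a grain point lies on a defect line or in a
free plane.
\item[(b)] If $F$ is a defect line or a free plane with direction $W$, then $c$
is $N(\Z^3\cap W)$-periodic on the lattice points within distance $7$ of $F$.
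\item[(c)] Non-parallel defect lines are at distance greater than $1$.
\item[(d)] A free plane is parallel to all defect lines and all free planes.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $z$ a \emph{tube point} if $W=U(z,18)$ has dimension $1$, and call the line
$z+W$ its \emph{axis}. The profile $\pi_{W,18}(z)$ spans $W$, by
\eqref{eq:sandwich} and Lemma~\ref{lem:pigeon}. At any point $y$ with this
profile we have $0\ne U(y,30)\subseteq U(y,21)\subseteq W$. So
Lemma~\ref{lem:persist} applies at $y$, and the profile is constant along the
axis. In particular,
\begin{equation}\label{eq:axis}
  U(y,21)=W\qquad\text{for every point $y$ of the axis.}
\end{equation}
By \eqref{eq:mono} and Lemma~\ref{lem:pigeon}, non-parallel axes are at distance
greater than $1$.

Now let $z$ be neither a grain point nor a tube point. Then $U=U(z,10)=U(z,18)$
has dimension $2$, and $T=\pi_{U,10}(z)$ spans $U$. Put $\Pi=z+U$. If $y\in\Pi$
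has the profile $T$, then
\begin{equation}\label{eq:slab}
  U(y,13)\subseteq U.
\end{equation}
If this $y$ is a tube point, then its axis lies in $\Pi$. If it is not, then
$U(y,18)=U$, and by Lemma~\ref{lem:persist} all points of $\Pi$ within distance
$1$ of $y$ have the profile $T$. There are two cases.
\begin{itemize}
\item If $\Pi$ contains no axis, then the profile is $T$ on all of $\Pi$. We call
$\Pi$ a free plane.
\item Otherwise the axes in $\Pi$ have a common direction $W$. Walk from $z$
along the line $z+W$. If we reach a tube point, then this line is an axis. If
not, the profile is $T$ on the whole line, and we call the line a \emph{seam} in
$\Pi$.
\end{itemize}
The defect lines are the axes and the seams. This gives (a).

In (b), the profile along $F$ is a fixed set $T$ whose span contains $W$. The
elements of $T$ are periods at all lattice points within distance $10$ of $F$.
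Let $x$ be within distance $7$ of $F$, and let $w\in N(\Z^3\cap W)$. By
\eqref{eq:N} and Lemma~\ref{lem:path}, there is a path from $x$ to $x+w$ with
steps in $\pm T$ that stays within distance $10$ of $F$. So $c(x+w)=c(x)$.

For (c), suppose that $y$ and $y'$ lie on non-parallel defect lines $\ell$ and
$\ell'$, and that $\norm{y-y'}\le1$. They are not both axes, so let $\ell$ be a
seam in a plane $\Pi$ with direction $U$. This plane contains an axis $\ell_0$
parallel to $\ell$.

Suppose first that $\ell'$ is an axis. By \eqref{eq:axis}, \eqref{eq:slab} and
Lemma~\ref{lem:pigeon}, its direction lies in $U$. Then $\ell'+(y-y')$ lies in
$\Pi$ and meets $\ell_0$. So the axes $\ell'$ and $\ell_0$ are at distance at
most $1$, which is impossible.

Suppose next that $\ell'$ is a seam in a plane $\Pi'$ with direction $U'$. If
$U'=U$, the same argument applies to an axis in $\Pi'$. If $U'\ne U$, then
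$U(y,18)\subseteq U\cap U'$, so $y$ is a tube point whose axis lies in $\Pi$.
That axis is parallel to $\ell_0$, so it equals $\ell$. We are back in the
previous case, with $\ell$ and $\ell'$ exchanged.

For (d), an axis that is not parallel to a free plane meets it in a point $y$.
Then $U(y,30)=0$ by \eqref{eq:axis} and \eqref{eq:slab}, which is impossible.
Every seam is parallel to an axis. Finally, a common point of two non-parallel
free planes would be a tube point whose axis lies in both of them.\qed
\end{proof}

\subsection*{Assembling the Lines}

\begin{proof}[of Theorem~\ref{thm:three}]
There are two cases.

\smallskip\noindent
{\bf The layered case.} Suppose that some rational plane $U_0$ is parallel to all
defect lines and all free planes. Fix a rational direction $W_0\subseteq U_0$,
and let $\Pi$ be a plane parallel to $U_0$.

If $\Pi$ is free, then all its lines of direction $W_0$ are regular. Otherwise
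every point of $\Pi$ is a grain point or lies on a defect line contained in
$\Pi$. These defect lines have a common direction $W$; take $W=W_0$ if there are
none. A line of direction $W$ in $\Pi$ is a defect line or consists of grain
points, and so it is regular. Thus $\R^3$ is partitioned into regular lines with
finitely many directions, and we can take $\kappa=0$.

\smallskip\noindent
{\bf The spanning case.} If there is no such $U_0$, then by
Lemma~\ref{lem:defect}(d) there are no free planes, and the directions of the
defect lines span $\R^3$. For each of these finitely many directions $W$, let
$H_W$ be the closure of the union of the defect lines with direction $W$. Each
$H_W$ is a union of regular lines of direction $W$, and the sets $H_W$ are
pairwise disjoint.

Project along $W$ to the plane $\R^3/W$. The image of $H_W$ is closed. Call a
line \emph{external} to $W$ if it avoids $H_W$ and its direction is not $W$. An
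external line projects to a line that avoids the image of $H_W$. Since the
directions span $\R^3$, there are two external defect lines with non-parallel
projections. These two projections meet each other, and every line in $\R^3/W$
meets one of them. Hence the projections of all external lines lie in a single
component $O_W$ of the complement of the image of $H_W$.

Let $F_W$ be the set of points that do not project into $O_W$. It is a closed
union of lines of direction $W$. It contains $H_W$, it meets no line external to
$W$, and its complement is non-empty and connected.

Let $W'\ne W$. The lines that make up $H_{W'}$ are external to $W$, so $F_W$
avoids $H_{W'}$. The lines that make up $F_W$ are therefore external to $W'$, so
$F_W$ avoids $F_{W'}$. A line of direction $W$ in $F_W$ either lies in $H_W$ or
avoids all the sets $H_{W'}$, including $H_W$. In the second case it consists of
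grain points. So it is regular in both cases. These lines, for all $W$, form our
family.

The set $\Omega=\R^3\setminus\bigcup_WF_W$ consists of grain points. If two
non-empty connected open sets cover $\R^3$, then their intersection is non-empty
and connected, by the Mayer--Vietoris sequence and $H_1(\R^3)=0$. Removing the
disjoint closed sets $F_W$ one at a time, we see that $\Omega$ is non-empty and
connected. By Lemma~\ref{lem:grain}, $c$ agrees with a single crystal $\kappa$ on
$\Omega\cap\Z^3$.

\smallskip
In both cases, the last assertion follows by restricting $c-\kappa$ to the lines
of each direction.\qed
\end{proof}

\begin{corollary}\label{cor:sft}
Let $Y$ be a $\Z^3$-subshift of finite type that contains no periodic
configuration. Then for all large $n$, every $c\in Y$ has more than $2^{-18}n^3$
patterns in the cube of side $n$.
\end{corollary}
\begin{proof}
Let $Y$ be defined by forbidden patterns in a cube of side $t$. Suppose that the
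bound fails for some $c\in Y$ and $n\ge64t$. Membership in $Y$ can then be
checked on unit balls centred at lattice points. There are no grain points, since
otherwise $\kappa_z\in Y$. So we are in the layered case, and every plane
parallel to $U_0$ is free or is filled with parallel defect lines.

Suppose that a half-space bounded by such a plane contains no free plane. By
Lemma~\ref{lem:defect}(c), all its defect lines are parallel. So $c$ is periodic
on this half-space, and a limit of translates of $c$ is a periodic element of
$Y$.

Otherwise there are free planes arbitrarily far from $U_0$. Choose a lattice
point $z_i$ within distance $1$ of each of them. By Lemma~\ref{lem:defect}(b),
the restrictions of $c(z_i+\cdot)$ to the points within distance $2$ of $U_0$ are
$N(\Z^3\cap U_0)$-periodic, so there are finitely many of them. Choose $z_1$ and
$z_2$ with the same restriction, such that $z_1+U_0$ and $z_2+U_0$ are at
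distance greater than $2$. Repeat the part of $c$ between these planes with
period $z_2-z_1$. Every pattern of radius $1$ in the result occurs in $c$. So we
again have a periodic element of $Y$, a contradiction.\qed
\end{proof}

The last example shows that the crystal in Theorem~\ref{thm:three} cannot be
omitted, and that the theorem does not extend to dimension four.

\begin{example}\label{ex:four}
Fix $n$, and use the ordinary maximum norm. We choose lines as in
Example~\ref{ex:lines} that avoid the origin and meet every progression $\Z u$
with $u\in\Z^3\setminus\{0\}$.

List these vectors $u$, and read indices modulo $3$. For each $u$ in turn, choose
$i$ with $u_{i-1}\ne0$, and add the line $ku+\Z e_i$ for a large $k$. Its
coordinate $i-1$ is large. So it is far from the origin and from the earlier
lines of directions $e_i$ and $e_{i+1}$. Its coordinate $i+1$ is either zero or
large. An earlier line of direction $e_{i-1}$ has coordinate $i+1$ of absolute
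value at least $n$, so the new line is at distance at least $n$ from it too.

Let $b$ be the indicator function of the union of the lines. For $u\ne0$ the
sequence $k\mapsto b(ku)$ is not periodic, since a period $p$ would make $b$
vanish on $\Z pu$. So the origin is on no line along which $b$ is periodic.

Now define $c$ on $\Z^3\times\Z$ by $c(x,y)=b(x)$ for $y\ne0$ and
$c(x,0)=b(x)+2$. It has at most $(3n^2+1)(n+1)$ patterns in the cube of side $n$,
an arbitrarily small fraction of $n^4$. It is not periodic along the axis
$\{0\}\times\Z$. Reducing modulo $2$, we see that it is not periodic along any
other rational line through a lattice point of this axis. A description as in
Theorem~\ref{thm:three} would therefore make $c$ agree with a crystal on the
whole axis, which is impossible.\qed
\end{example}

We expect Theorem~\ref{thm:main} for $j=1$, and Theorem~\ref{thm:three}, to hold
under Nivat's hypothesis $P_c(D)\le|D|$. Our proofs do not show this, because the
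constant factor is what makes the local periods short compared with the window.

\end{document}
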